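\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}_m}
\newcommand{\cQ}{\mathcal{Q}_m}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Nodal deficiency and stability of partitions]{A short proof that
the nodal deficiency on a quantum graph is the Morse index of the
partition energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nodal deficiency of the $n$-th eigenfunction is the amount by which
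its number of nodal domains falls short of Courant's bound $n$. Band,
Berkolaiko, Raz and Smilansky showed that on a quantum graph it is the
Morse index of an energy functional on equipartitions. We give a short,
self-contained proof of their theorem. An exact identity yields the
Hessian of the energy from first derivatives alone, and its index is then
found by linear algebra. The proof uses no eigenvalue interlacing, no
spectral flow and no earlier nodal count theorem. It covers partitions of
every size and eigenvalues of any multiplicity, and it does not assume
that the critical point is non-degenerate.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of an eigenfunction cut the underlying space into nodal
domains. By Courant's theorem the $n$-th eigenfunction has $\nu\le n$ of
them, and $n-\nu$ is called its \emph{nodal deficiency}. Helffer,
Hoffmann-Ostenhof and Terracini \cite{HHT} showed that the eigenfunctions
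of deficiency zero correspond to the bipartite partitions of least energy.
Band, Berkolaiko, Raz and Smilansky \cite{BBRS} found the meaning of a
positive deficiency on quantum graphs. The zero set of a generic
eigenfunction is a critical point of the energy among equipartitions, and
the deficiency is the Morse index of this point. Analogous theorems now
hold on discrete graphs \cite{BRS,Men} and in higher dimensions
\cite{BKS,BCCM,BCCKM}.

The proof in \cite{BBRS} cuts the graph to a tree and applies the nodal
theorem for trees \cite{PPA,Sch}. It then closes the cuts one at a time by
eigenvalue interlacing and converts the resulting mixed minimax into a
Morse index, assuming non-degeneracy. Berkolaiko and Weyand \cite{BW}
removed that assumption. They also use the tree theorem and interlacing,
and they reduce a Lagrange functional to two different critical manifolds.
A related abstract theorem, equating a Morse index with a spectral shift,
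is proved in \cite{BK}. Another route passes through the
Dirichlet-to-Neumann map of the nodal set. On manifolds, a second
variation computation identifies this map with the Hessian \cite{BCCM}.
Its index is found by a Maslov index or spectral flow argument
\cite{CJM,BCM,BCHS}; for metric graphs this step is carried out in
\cite{BPS}.

The proof given here stays on the original graph and works with one
quadratic form, the form $q$ of $H-\lambda_n$, which has $n-1$ negative
directions. The change of energy under a move of the partition is exactly
the value of $q$ on a function of first order in the displacement. Hence
the Hessian is a restriction of $q$, and no second variation has to be
computed. Moreover, $q$ vanishes on the span of the $\nu$ nodal pieces of
the eigenfunction, and staying among equipartitions means, to first order,
being $q$-orthogonal to this span. That constraint removes exactly
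$\nu-1$ negative directions and leaves $n-\nu$.

Several ingredients are borrowed. Section~\ref{sec:param} and
Section~\ref{sec:crit} are the one-dimensional form of the transversality
and Lagrange multiplier arguments of Berkolaiko, Kuchment and Smilansky
\cite{BKS}. Testing $q$ on combinations of groundstates goes back to
Courant; see also \cite{BKS}. Our formula for the Hessian is the graph
analogue of the one in \cite{BCCM}. The linear algebra is classical
\cite{Hes,Mad}, and splittings of a quadratic form have been applied to
the nodal count on discrete graphs in \cite{CdV,BBG}. Our contribution is
the direct computation of the Hessian and its index in
Sections~\ref{sec:hess} and~\ref{sec:morse}.

The results are stated in Section~\ref{sec:results}, and the main theorem
is proved in Sections~\ref{sec:param} and~\ref{sec:proof}.
Section~\ref{sec:torus} translates it into the coordinates of \cite{BBRS}.
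The three standard facts that we use are proved in the appendix.

\subsection{Quantum graphs}

Throughout, $\Gamma$ is a connected metric graph with finitely many edges,
each of finite length, and $\beta$ is its first Betti number. We orient
the edges, and a prime denotes the derivative along the orientation. All
functions are real. We consider the eigenvalue problem
\begin{equation}\label{eq:eig}
  Hf:=-f''+Vf=\lambda f,
\end{equation}
where $V$ is bounded and piecewise continuous. At a vertex $v$ we impose
either the $\delta$-type condition
\begin{equation}\label{eq:delta}
  f \text{ is continuous at } v,\qquad
  \sum_{e\ni v}\frac{df}{dx_e}(v)=\alpha_v f(v),\qquad \alpha_v\in\R,
\end{equation}
with the derivatives taken into the edges, or the Dirichlet condition
$f(v)=0$. The latter decouples the edges at $v$, so, as in \cite{BBRS},
Dirichlet vertices are taken to have degree one.

The operator $H$ is self-adjoint, with eigenvalues
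$\lambda_1\le\lambda_2\le\cdots\to\infty$. Its form is
\[
  h[f,g]=\int_\Gamma (f'g'+Vfg)\,dx+\sum_v\alpha_v f(v)g(v),
\]
where the sum runs over the non-Dirichlet vertices. The form domain $X$
consists of the continuous functions that are $H^1$ on each edge and
vanish at the Dirichlet vertices.

For a symmetric bilinear form $q$ we write $q[f]=q[f,f]$. Its \emph{index}
$\ind q$ is the largest dimension of a subspace on which it is negative
definite. Its \emph{nullity} $\nul q$ is the dimension of
$\ker q=\{f: q[f,\cdot]=0\}$.

\subsection{Nodal count}

We call an eigenfunction \emph{admissible} if it is non-zero at every
non-Dirichlet vertex. The \emph{proper} eigenfunctions of \cite{BBRS} are
the admissible ones whose eigenvalue is simple. An admissible
eigenfunction does not vanish identically on any edge. It therefore has
finitely many zeros in the interiors of the edges, and its derivative is
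non-zero at each of them. We call these points its \emph{zero set}.
Cutting $\Gamma$ at the zero set produces the nodal domains.

\section{The main results}\label{sec:results}

\begin{definition}
A (proper) \emph{$m$-partition} $P$ is a set of $m$ points in the
interiors of the edges. Cutting $\Gamma$ at these points and imposing
Dirichlet conditions there gives the \emph{components}
$\Gamma_1,\dots,\Gamma_\nu$, where $\nu=\nu(P)$. The partition is
\emph{bipartite} if the components can be given signs so that the two
sides of each point of $P$ have opposite signs.
\end{definition}

The positions $x_1,\dots,x_m$ of the points along their edges are local
coordinates on the set $\cP$ of all $m$-partitions.

\begin{definition}
Let $E_j=\lambda_1(\Gamma_j)$ be the groundstate energy of $\Gamma_j$. The
\emph{energy} of $P$ is $\Lambda(P)=\max_j E_j$. We call $P$ an
\emph{equipartition} if $E_1=\dots=E_\nu$, and denote by $\cQ\subset\cP$
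the set of equipartitions.
\end{definition}

In \cite{BBRS} the set $\cQ$ is parameterized, for large $m$, by a map
$\Phi_m$ defined on part of a torus. We recall this map in
Section~\ref{sec:torus}. The first theorem says that positions and torus
coordinates may be used interchangeably.

\begin{theorem}\label{thm:param}
\hfill
\begin{enumerate}
\item\label{i:manifold} For every $m\ge0$, the set $\cQ$ is a $C^1$
  submanifold of $\cP$, of dimension $m-\nu(Q)+1$ near $Q$, and $\Lambda$
  is $C^1$ on it.
\item\label{i:torus} For all large $m$, the map $\Phi_m$ is a bijection
  from an open subset of $\mathbb{T}^\beta$ onto $\cQ$. For any $m$ for
  which it is such a bijection, it is a $C^1$ diffeomorphism and
  $\Lambda\circ\Phi_m$ is smooth.
\end{enumerate}
\end{theorem}

From now on $\Lambda$ is restricted to $\cQ$. We say that it has
\emph{Hessian} $B$ at a critical point $Q$ if
\[
  \Lambda=\Lambda(Q)+\tfrac12B[\eta]+o(|\eta|^2)
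\]
in a $C^1$ chart $\eta$ centered at $Q$. A $C^1$ change of chart only
composes the quadratic form $B$ with a linear isomorphism, and $B$ is the
usual Hessian in any chart in which $\Lambda$ is smooth. The \emph{Morse
index} of $Q$ is $\ind B$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite connected quantum graph and let $m\ge0$.
\begin{enumerate}
\item\label{i:crit} A bipartite equipartition that is a critical point of
  $\Lambda$ is the zero set of an admissible eigenfunction. Conversely,
  the zero set of an admissible eigenfunction is a bipartite equipartition
  and a critical point of $\Lambda$.
\item\label{i:index} Let $\psi$ be an admissible eigenfunction with $\nu$
  nodal domains, whose eigenvalue
  $\lambda=\lambda_n=\dots=\lambda_{n+k-1}$ has multiplicity $k$. Then
  $\Lambda$ has a Hessian $B$ at the zero set of $\psi$, and
  \[
    \ind B=n-\nu,\qquad \nul B=k-1.
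  \]
  In particular, a proper eigenfunction gives a non-degenerate critical
  point whose Morse index is the nodal deficiency.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{BBRS} concerns $\Lambda\circ\Phi_m$, for large
$m$, with the index computed when $k=1$ and the critical point is
non-degenerate. It is contained in Theorem~\ref{thm:main} by
Theorem~\ref{thm:param}\eqref{i:torus}. The latter is needed only for this
translation and is proved last.
\end{remark}

\section{Parameterizing the equipartitions by positions}\label{sec:param}

\subsection{Moving the partition points}

Let $f_j$ be the non-negative, $L^2$-normalized groundstate of $\Gamma_j$,
extended by zero to an element of $X$. The partition points divide the
edges into \emph{segments}. On a segment of $\Gamma_j$ contained in the
edge $e$, the function $f_j$ is the restriction of a solution of
$Hy=E_jy$ defined on all of $e$.

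\begin{lemma}[Hadamard's formula]\label{lem:hadamard}
The energies $E_j$, and these solutions as elements of $C^1(e)$, are $C^1$
functions of the partition. For a displacement $\xi\in\R^m$ of the points,
\begin{equation}\label{eq:hadamard}
  dE_j(\xi)=\sum_{p=1}^m\bigl(f_j'(x_p+0)^2-f_j'(x_p-0)^2\bigr)\,\xi_p .
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:ground} and~\ref{lem:continue}, $(E_j,f_j)$ extends to
a $C^1$ family of normalized eigenpairs of the displaced components. On
$\Gamma_j$ the function $f_j$ is positive except at the Dirichlet
vertices, where $f_j'\neq0$. So the continued eigenfunction has no new
zeros and is still the groundstate.

Let $\dot f_j$ be its derivative in the direction $\xi$, taken segment by
segment. It satisfies the vertex conditions that $\Gamma_j$ inherits from
$\Gamma$. Differentiating the equation and the Dirichlet conditions gives
\begin{equation}\label{eq:dot}
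  (H-E_j)\dot f_j=dE_j(\xi)f_j,\qquad
  \dot f_j=-\xi_pf_j' \ \text{ at each end of $\Gamma_j$ located at $x_p$}.
\end{equation}
Multiply the first equation by $f_j$ and integrate by parts twice. On the
left only the boundary terms $f_j'\dot f_j$ at these ends remain, with a
plus sign at $x_p-0$ and a minus sign at $x_p+0$. This is
\eqref{eq:hadamard}.
\end{proof}

\subsection{The equipartitions form a manifold}

By \eqref{eq:hadamard}, a relation $\sum_jc_j\,dE_j=0$ holds if and only if
\begin{equation}\label{eq:match}
  c_i\,f_i'(x_p-0)^2=c_j\,f_j'(x_p+0)^2\qquad\text{for every }p,
\end{equation}
where $\Gamma_i$ and $\Gamma_j$ are the components to the left and to the
right of $x_p$. The derivatives in \eqref{eq:match} are non-zero and
$\Gamma$ is connected. Hence the coefficients of such a relation are all
positive, all negative or all zero.

In particular, there is no non-trivial relation with $\sum_jc_j=0$. The
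$\nu-1$ functions $E_j-E_\nu$, $j<\nu$, whose common zero set is $\cQ$,
thus have independent differentials. Since $\Lambda=E_\nu$ on $\cQ$, this
proves Theorem~\ref{thm:param}\eqref{i:manifold}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Critical partitions and eigenfunctions}\label{sec:crit}

By the Lagrange multiplier rule, $Q\in\cQ$ is critical if and only if
$dE_\nu$ is a combination of the $dE_j-dE_\nu$. Equivalently,
\eqref{eq:match} has a solution with $\sum_jc_j=1$. All $c_j$ are then
positive.

Let $Q$ be critical and bipartite, and put $\psi=\sum_j\pm\sqrt{c_j}\,f_j$
with the signs of the bipartition. By \eqref{eq:match}, the one-sided
derivatives of $\psi$ at $x_p$ have the same absolute value. They have the
same sign because $\psi$ changes sign at $x_p$. So $\psi'$ is continuous at
every $x_p$, and $\psi$ is an admissible eigenfunction with zero set $Q$.

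Conversely, let $\psi$ be a normalized admissible eigenfunction with
eigenvalue $\lambda$ and zero set $Q$. Its signs make $Q$ bipartite. Its
restriction to $\Gamma_j$ is an eigenfunction of constant sign, hence a
groundstate. Therefore $E_j=\lambda$ for all $j$, and
\[
  \psi=\sum_ja_jf_j,\qquad a_j\ne0,\qquad \sum_ja_j^2=1 .
\]
Since $\psi'$ is continuous at $x_p$, the numbers $c_j=a_j^2$ solve
\eqref{eq:match}, and $Q$ is critical. This proves part~\eqref{i:crit}.

We keep this $\psi$ for the rest of the section. A vector $\xi$ is tangent
to $\cQ$ at $Q$ when all $dE_j(\xi)$ are equal. As
$\sum_ja_j^2\,dE_j=0$, the tangent space is
\begin{equation}\label{eq:tangent}
  T=\{\xi\in\R^m:\ dE_1(\xi)=\dots=dE_\nu(\xi)=0\}.
\end{equation}

\subsection{An exact identity for the energy}\label{sec:hess}

Define $q[f,g]=h[f,g]-\lambda\langle f,g\rangle$ on $X$. The kernel of $q$
is the eigenspace of $\lambda$, and by the minimax principle
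\begin{equation}\label{eq:indq}
  \ind q=n-1,\qquad \nul q=k .
\end{equation}
For small $\xi\in\R^m$, let $F_\xi\in X$ be the combination of the
groundstates of the displaced partition $Q+\xi$ with the same coefficients
$a_j$. Thus $F_0=\psi$ and $\|F_\xi\|=1$. If $Q+\xi$ is an equipartition,
then $h[F_\xi]=\Lambda(Q+\xi)$. Since $\psi\in\ker q$, we get
\begin{equation}\label{eq:exact}
  \Lambda(Q+\xi)-\lambda=q[F_\xi]=q[F_\xi-\psi].
\end{equation}
The right-hand side is quadratic in $F_\xi-\psi$, so it is enough to know
this difference to first order.

Let $u_\xi$ be the function equal to $a_j\dot f_j$ on $\Gamma_j$. It is
linear in $\xi$. By \eqref{eq:dot}, its two one-sided values at $x_p$
agree:
\begin{equation}\label{eq:values}
  u_\xi(x_p)=-\xi_p\,\psi'(x_p).
\end{equation}
Hence $u_\xi\in X$.

\begin{lemma}\label{lem:first}
The remainder $R=F_\xi-\psi-u_\xi$ satisfies $\|R\|_{H^1}=o(|\xi|)$.
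\end{lemma}

\begin{proof}
On each segment of $Q+\xi$, the function $F_\xi$ is the restriction of a
solution $y_\xi$ defined on the whole edge $e$. For every segment we have
$y_0=\psi|_e$, because $\psi$ solves \eqref{eq:eig} across its zeros. By
Lemma~\ref{lem:hadamard},
\[
  y_\xi=\psi+\dot y+o(|\xi|)\quad\text{in }C^1(e),
\]
where $\dot y$ is linear in $\xi$ and equals $u_\xi$ on the corresponding
segment of $Q$. Thus $R$ and $R'$ are uniformly $o(|\xi|)$ outside the
intervals between $x_p$ and $x_p+\xi_p$. On these intervals, whose total
length is $O(|\xi|)$, they are $O(|\xi|)$. The intervals therefore
contribute $O(|\xi|^{3/2})$ to the norm.
\end{proof}

The form $q$ is bounded in the $H^1$ norm, so \eqref{eq:exact} becomes
$\Lambda(Q+\xi)=\lambda+q[u_\xi]+o(|\xi|^2)$. As a chart on $\cQ$ take the
orthogonal projection $\eta$ of $\xi$ to $T$. Then $\xi=\eta+o(|\eta|)$,
so the Hessian exists and equals
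\begin{equation}\label{eq:hess}
  B[\eta]=2\,q[u_\eta],\qquad \eta\in T .
\end{equation}

\subsection{The Morse index}\label{sec:morse}

Put
\[
  X_0=\{g\in X:\ g=0\text{ on }Q\},\qquad N=\spn\{f_1,\dots,f_\nu\},
\]
and let $N^\perp=\{u\in X: q[u,f]=0\text{ for all }f\in N\}$. The space
$X_0$ is the direct sum of the form domains of the $\Gamma_j$, and
$\lambda$ is the groundstate energy of each of them. So $q|_{X_0}$ is
non-negative with kernel $N$. In particular, $N\subset X_0\subset N^\perp$.

By \eqref{eq:values} and $\psi'(x_p)\neq0$, every element of $X$ is
uniquely of the form $u_\xi+g$ with $\xi\in\R^m$ and $g\in X_0$.
Integration by parts and \eqref{eq:dot} give
\[
  q[u_\xi,g]=\sum_ja_j\,dE_j(\xi)\,\langle f_j,g\rangle,\qquad g\in X_0 .
\]
Taking $g=f_j$ and recalling \eqref{eq:tangent}, we see that
$u_\xi\in N^\perp$ if and only if $\xi\in T$. In that case the same formula
shows that $u_\xi$ is $q$-orthogonal to all of $X_0$. Therefore
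\[
  N^\perp=\{u_\eta:\eta\in T\}\oplus X_0
\]
is a $q$-orthogonal sum, and \eqref{eq:hess} yields
\begin{equation}\label{eq:count1}
  \ind q|_{N^\perp}=\ind B,\qquad \nul q|_{N^\perp}=\nul B+\nu .
\end{equation}

On the other hand, $q$ vanishes on $N$. By Lemma~\ref{lem:witt},
restricting $q$ to $N^\perp$ lowers its index and raises its nullity by
$r=\dim N-\dim(N\cap\ker q)$. If $\sum_jb_ja_jf_j$ lies in $\ker q$, its
derivative is continuous at each $x_p$, which forces $b_i=b_j$ for
neighboring components. Hence $N\cap\ker q=\R\psi$ and $r=\nu-1$. By
\eqref{eq:indq},
\begin{equation}\label{eq:count2}
  \ind q|_{N^\perp}=(n-1)-(\nu-1),\qquad \nul q|_{N^\perp}=k+\nu-1 .
\end{equation}
Comparing \eqref{eq:count1} with \eqref{eq:count2} gives $\ind B=n-\nu$
and $\nul B=k-1$. Theorem~\ref{thm:main} is proved.\qed

\section{Other coordinates}\label{sec:torus}

\subsection{Trees}

On a tree $\nu=m+1$, so $T=\{0\}$ and $\ind B=\nul B=0$. Thus the nodal
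theorem for trees \cite{PPA,Sch}, which is an input in \cite{BBRS,BW},
follows from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:tree}
If an admissible eigenfunction of a tree has $m$ interior zeros, then its
eigenvalue is simple and is the $(m+1)$-th one.
\end{corollary}

\subsection{The torus parameterization}

We recall the construction of \cite{BBRS}. Choose points
$s_1,\dots,s_\beta$ inside distinct edges so that cutting at them turns
$\Gamma$ into a tree. For
$\varphi\in\mathbb{T}^\beta=(\R/2\pi\mathbb{Z})^\beta$, let
$\Gamma_\varphi$ be this tree with the conditions
\begin{equation}\label{eq:angle}
  \cos(\varphi_i/2)\,f'=\sin(\varphi_i/2)\,f\qquad\text{at }s_i\pm0 .
\end{equation}
Let $\rho$ be the number of $i$ with $\varphi_i=\pi$. The domain $D_m$ of
$\Phi_m$ consists of those $\varphi$ for which the $(m+1-\rho)$-th
eigenvalue $\lambda(\varphi)$ of $\Gamma_\varphi$ has an admissible
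eigenfunction. The partition $\Phi_m(\varphi)$ consists of its $m-\rho$
interior zeros and the $\rho$ points $s_i$ with $\varphi_i=\pi$.

Condition \eqref{eq:angle} is the same on both sides of $s_i$. So an
admissible eigenfunction of $\Gamma_\varphi$ determines, up to a factor, a
solution $y_e$ of \eqref{eq:eig} on each whole edge $e$ of $\Gamma$. On the
two parts of a cut edge, the eigenfunction is given by two non-zero
multiples of $y_e$. Corollary~\ref{cor:tree} now gives the following
description, in which the value $\varphi_i=\pi$ plays no special role.
\begin{itemize}
\item[$(*)$] We have $\varphi\in D_m$ if and only if $\Gamma_\varphi$ has an
  admissible eigenfunction whose $y_e$ have $m$ interior zeros in total.
  Its eigenvalue is then $\lambda(\varphi)$ and is simple, and these zeros
  form $\Phi_m(\varphi)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:param}\eqref{i:torus}]
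By Lemma~\ref{lem:continue}, the eigenpair in $(*)$ continues smoothly in
$\varphi$. The eigenfunction stays non-zero at the non-Dirichlet vertices
of $\Gamma$. It is therefore non-trivial on each edge of the tree, and by
\eqref{eq:angle} it stays admissible. The zeros of the $y_e$ are simple, so
they keep their number and are $C^1$ functions of $\varphi$. Thus $D_m$ is
open, $\lambda(\varphi)$ is smooth, and $\Phi_m\colon D_m\to\cP$ is $C^1$.

We construct the inverse as in \cite{BBRS}. Let $Q\in\cQ$. Solutions of
\eqref{eq:eig} with the same $\lambda$ and a common zero are proportional.
So on the segments of an edge $e$ the groundstates are non-zero multiples
of one solution $y_e$. Define $\Theta(Q)=\varphi$ by requiring the $y_e$ to
satisfy \eqref{eq:angle}. The map $\Theta$ is $C^1$ by
Lemma~\ref{lem:hadamard}. Since $\Gamma_\varphi$ is a tree, we can multiply
$y_e$ by a non-zero constant on each of its edges to obtain a continuous
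function. This function satisfies \eqref{eq:delta}, whose second equation
only prescribes a sum of logarithmic derivatives. It is thus an
eigenfunction as in $(*)$, and
\begin{equation}\label{eq:inverse}
  \Theta(Q)\in D_m,\qquad \Phi_m(\Theta(Q))=Q,\qquad
  \lambda(\Theta(Q))=\Lambda(Q).
\end{equation}
If $\Phi_m$ is a bijection onto $\cQ$, then \eqref{eq:inverse} shows that
its inverse is the $C^1$ map $\Theta$ and that
$\Lambda(\Phi_m(\varphi))=\lambda(\varphi)$ is smooth.

By \eqref{eq:inverse}, bijectivity for large $m$ follows once $\Theta$ is
shown to map onto $D_m$. Let $\varphi\in D_m$ and $Q=\Phi_m(\varphi)$. If
$m$ is large, some $y_e$ has many zeros. By Sturm comparison on that edge,
$\lambda(\varphi)$ is large, uniformly in $\varphi$. By Sturm comparison
again, every $y_e$ has an interior zero. Each component of $Q$ is then an
interval between consecutive zeros of some $y_e$, or a star around a
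non-Dirichlet vertex of $\Gamma$. On an interval, $y_e$ is a groundstate.
On a star we obtain a groundstate by dividing $y_e$, on each arm, by its
value at the center. All these groundstates have energy
$\lambda(\varphi)$, so $Q\in\cQ$ and $\Theta(Q)=\varphi$.
\end{proof}

\section{Discussion}

The proof accounts for each of the $n-1$ eigenvalues below $\lambda$. Of
the corresponding negative directions of $q$, exactly $\nu-1$ are paired
with changes in the relative amplitudes of the nodal pieces of $\psi$. The
other $n-\nu$ are realized by moving the zeros within the equipartitions.

The known nodal bounds \cite{GSW,Ber} come out of the argument. The tangent
space at $Q$ has dimension $m-\nu+1=\beta-\beta_{\Gamma\setminus Q}$, where
$\beta_{\Gamma\setminus Q}$ is the total Betti number of the nodal domains.
Since $\ind B+\nul B$ cannot exceed this dimension,
\[
  0\le n-\nu\le\beta-\beta_{\Gamma\setminus Q}-(k-1).
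\]
We have kept the assumption that the zeros avoid the vertices. The examples
in \cite[Section~5.2]{BBRS} show that without it the energy need not be
differentiable, or even continuous.

\appendix

\section{Three standard facts}

\begin{lemma}\label{lem:ground}
The lowest eigenvalue of a connected quantum graph is simple. Its
eigenfunction vanishes only at the Dirichlet vertices, has non-zero
derivative there, and is up to a factor the only eigenfunction of constant
sign.
\end{lemma}

\begin{proof}
If $f$ minimizes the Rayleigh quotient, so does $|f|$, which is therefore
an eigenfunction. Suppose that $|f|$ vanishes at a point other than a
Dirichlet vertex. Its outgoing derivatives there are non-negative and add
up to zero, so they all vanish. Then $f=0$ on the adjacent edges and, by
connectedness, everywhere. So every minimizer has constant sign and no such
zeros. It cannot be orthogonal to an eigenfunction of constant sign, which
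gives simplicity and uniqueness. The derivative at a Dirichlet vertex is
non-zero by uniqueness for \eqref{eq:eig}.
\end{proof}

\begin{lemma}\label{lem:continue}
Let $G_t$ be a component $\Gamma_j$, with $t=(x_1,\dots,x_m)$, or the tree
$\Gamma_\varphi$, with $t=\varphi$. A simple eigenvalue $\lambda_0$ of
$G_{t_0}$ and its eigenfunction $f$ extend to a family of eigenpairs of
$G_t$, which is $C^1$ in the first case and smooth in the second. Here the
restriction of the eigenfunction to an edge of $G_t$ is regarded as a
solution of \eqref{eq:eig} in $C^1(e)$, where $e$ is the edge of $\Gamma$
containing it.
\end{lemma}

\begin{proof}
On each $e$ take a basis of solutions of \eqref{eq:eig} with fixed initial
data. It depends smoothly on $\lambda$ in $H^2(e)\subset C^1(e)$. Expand a
solution on each edge of $G_t$ in this basis. The vertex conditions become
a square linear system $M(t,\lambda)c=0$ for the coefficients, and $M$ has
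the stated regularity. Let $c_0$ be the coefficients of $f$, and add the
equation $c\cdot c_0=|c_0|^2$.

Suppose that $(\delta c,\delta\lambda)$ solves the linearized system at
$t=t_0$. The corresponding variation $u$ of $f$ satisfies the vertex
conditions of $G_{t_0}$ and $(H-\lambda_0)u=\delta\lambda\,f$. Pairing with
$f$ gives $\delta\lambda=0$. By simplicity $\delta c$ is then a multiple of
$c_0$, and $\delta c\cdot c_0=0$ gives $\delta c=0$. So the implicit
function theorem applies.
\end{proof}

The last fact is the classical splitting off of hyperbolic planes. It is a
special case of the index formulas in \cite{Hes,Mad}.

\begin{lemma}\label{lem:witt}
Let $q$ be a symmetric bilinear form of finite index and nullity on a real
vector space $X$. Suppose that $q$ vanishes on a finite-dimensional
subspace $N$, and let $r=\dim N-\dim(N\cap\ker q)$. Then
\[
  \ind q|_{N^\perp}=\ind q-r,\qquad \nul q|_{N^\perp}=\nul q+r .
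\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be a basis of a complement $L$ of $N\cap\ker q$ in $N$.
The functionals $q[e_i,\cdot]$ are independent, so there are $g_j\in X$
with $q[e_i,g_j]=\delta_{ij}$. After replacing $g_j$ by
$g_j-\frac12\sum_iq[g_i,g_j]e_i$ we also have $q[g_i,g_j]=0$. On the span
$Z$ of all $e_i$ and $g_i$ the form is
$q\bigl[\sum_i(s_ie_i+t_ig_i)\bigr]=2\sum_is_it_i$, which is non-degenerate
of index $r$. Hence
\[
  X=Z\oplus Z^\perp,\qquad N^\perp=L^\perp=L\oplus Z^\perp .
\]
Index and nullity add over these $q$-orthogonal sums. They equal $r$ and
$0$ on $Z$, and $0$ and $r$ on $L$.
\end{proof}

\end{document}
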